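\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\nb}{\overline\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[The exact range of bi-Hamiltonian reduction]
{Natural submanifolds of Frobenius manifolds:\\ the exact range of bi-Hamiltonian reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The natural submanifolds which inherit the bi-Hamiltonian hierarchy of a Frobenius manifold are determined, with no assumption of semi-simplicity. They are those which are totally geodesic for the intersection form. A necessary and sufficient condition for the compatibility of the two Dirac brackets is also found. This extends Strachan's restriction theorem to the discriminant strata of arbitrary Frobenius manifolds, and shows that it fails on caustics unless they are linear in the flat coordinates. In a Coxeter orbit space the caustics which survive are exactly the foldings.
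\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A submanifold may inherit each of several structures without inheriting the relations between them. The structures considered here are those on the loop space of a Frobenius manifold $(M,\circ,e,\la\,,\ra,E)$: two compatible Poisson brackets, and a hierarchy of commuting flows which are Hamiltonian for both \cite{D1}. The submanifolds are those introduced by Strachan \cite{S}.

\begin{Def}
A submanifold $N\subset M$ with nondegenerate induced metric is \emph{natural} if $TN\circ TN\subset TN$ and $E$ is tangent to $N$. A natural submanifold is a \emph{discriminant stratum} if $TN=E\circ TM$ along $N$, and a \emph{pure caustic} if $e$ is tangent to $N$.
\end{Def}

In canonical coordinates these two classes are cut out by equations $u^i=0$ and $u^i=u^j$ respectively. As in \cite{S}, the second class includes Maxwell strata, along which the algebra stays semi-simple.

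The restriction theorem \cite[Theorem 4.2]{S} asserts that the hierarchy of a semi-simple Frobenius manifold remains bi-Hamiltonian on any natural submanifold. Its proof constrains both brackets by the Dirac procedure, and infers their compatibility from that of the two induced metrics. The following examples indicate that the true dividing line lies elsewhere.

\medskip
\noindent{\bf Main Example A.} The Frobenius manifold $A_3$ consists of the polynomials
\[
p(z)=z^4+t_3z^2+t_2z+t_1+\tfrac18t_3^2,
\]
with algebra $\mathbb C[z]/p'$ and metric $2\,dt_1dt_3+dt_2^2$. Let $N$ be the caustic $p'=4(z-a)^2(z+2a)$, $a\ne0$, on which $t_2=8a^3$ and $t_3=-6a^2$. Its tangent space is the semi-simple subalgebra spanned by $1$ and $(z-a)^2$. The unit normal is $\partial_2+2a\partial_1$, so the shape operator is $X\mapsto-2\,da(X)e$. This is nilpotent and non-zero, and hence is not multiplication by a tangent vector. By Theorems \ref{generic} and \ref{main} below, the two Dirac brackets are incompatible and the induced flows do not commute.

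Nor does it help to set $u^i=u^j$ formally in the diagonal form of the hierarchy. The two critical values on $N$ satisfy $u^1-u^2=27a^4$, and the flows of $\partial_2$ and $\partial_3$ acquire the speeds $(\lambda^1,\lambda^2)=(a,-2a)$ and $(-\frac12a^2,\frac52a^2)$. Commuting diagonal flows have the same value of $(\lambda^1-\lambda^2)^{-1}\partial\lambda^2/\partial u^1$. Here the values are $-\frac23$ and $-\frac53$ times $\partial\log a/\partial u^1$.

\medskip
\noindent{\bf Main Example B.} Let $k\geq4$, $r\geq2$ and $\omega=e^{2\pi i/k}$. In $A_{kr-1}$ consider the surface of polynomials
\[
p=q^r,\qquad q(z)=\prod_{j=1}^k(z-\omega^jx-\omega^{-j}y).
\]
Since $q(w+xy/w)=w^k+(xy/w)^k-x^k-y^k$, the polynomial $q$ has only two critical values. The surface is therefore cut out of the discriminant stratum of $r$th powers by equalities between canonical coordinates. The intersection form on it is a multiple of $dx\,dy$, so at generic points it is natural. It is neither a discriminant stratum nor a pure caustic. However, it is linear in the roots of $p$, and by Proposition \ref{linear} it inherits the whole bi-Hamiltonian hierarchy.

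\medskip

The main result, Theorem \ref{main}, holds for every natural submanifold of every Frobenius manifold. It states that the hierarchy induces a commuting bi-Hamiltonian hierarchy on $N$ if and only if the second fundamental form $\alpha$ satisfies
\begin{equation}\label{mult}
\alpha(X\circ Y,Z)=\alpha(X,Y\circ Z),\qquad X,Y,Z\in TN.
\end{equation}
Geometrically, this says that $N$ is totally geodesic for the intersection form. The condition is forced whether one restricts the flows or their Hamiltonians. It holds on all discriminant strata, and it holds on a pure caustic only when $\alpha=0$. Theorem \ref{criterion} settles, in the same generality, the separate question of when the two Dirac brackets are compatible. Theorem \ref{fold} classifies the pure caustics of Coxeter orbit spaces which satisfy \eqref{mult}.

The closest earlier results are the following. David and Strachan \cite{DS} obtained compatible \emph{metrics} without semi-simplicity; Lemma \ref{pencil} is a case of their results. Mokhov proved that compatible non-local brackets have compatible metrics \cite{Mo1}. For flat normal bundles and pencils with distinct eigenvalues, he showed that the further condition needed is simultaneous diagonalisability of the metrics and the Weingarten operators \cite{Mo2}. Neither assumption is made here. Natural submanifolds which are themselves Frobenius manifolds were characterised by Lin \cite{L}. The structures induced on discriminant strata are studied in \cite{FV,AFS,BG}, and those on caustics in \cite{R}.

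\section{Natural submanifolds and their curvature properties}

All structures are holomorphic and, until Section \ref{cox}, all statements are local; $N$ is a contractible natural submanifold. Let $\nb$ be the flat connection of $M$ and $d$ its charge, and put
\[
C_X=X\circ,\qquad \U=C_E,\qquad \mu=\tfrac{2-d}2-\nb E,\qquad Q=\tfrac12+\mu .
\]
The operator $\mu$ is skew and parallel, so $Q^*=1-Q$. The symmetry of $\nb\circ$ and the axiom $Lie_E(\circ)=\circ$ give
\begin{equation}\label{dUM}
\nb_X\U=C_XQ+Q^*C_X .
\end{equation}

\subsection{The second fundamental form}
Let $\nu=TN^\perp$. For tangent $X,Y$ and normal $\xi$ write
\[
\nb_XY=\nabla_XY+\alpha(X,Y),\qquad \nb_X\xi=-A_\xi X+\nabla^\perp_X\xi .
\]
Invariance of the metric gives $TN\circ\nu\subset\nu$. Hence $(v\circ X)^\top=v^\top\circ X$ for $v\in TM$, the field $\varepsilon=e^\top$ is the unit of $TN$, and $\nabla\circ$ is totally symmetric on $N$, being the tangential part of $\nb\circ$. Put $Q_NX=(QX)^\top$, and note that $(QX)^\perp=-\alpha(E,X)$ and $(Q\xi)^\top=A_\xi E$. The tangential part of \eqref{dUM} is
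\begin{equation}\label{dU}
\nabla_X\U=C_XQ_N+Q_N^*C_X .
\end{equation}
Its normal part is the second equality in
\begin{equation}\label{beta}
\beta(X,Y):=E\circ\alpha(X,Y)-X\circ\alpha(E,Y)=\alpha(X,E\circ Y)-\alpha(E,X\circ Y).
\end{equation}

By \eqref{dU}, $\nabla_\varepsilon\U=1$, so the flow of $\varepsilon$ translates the spectrum of $\U|_{TN}$. Thus $E$ has an inverse $E^{-1}$ in the algebra $TN$ on a dense open set, to which attention is now restricted. The symbols $\U^{-1}$ and $(\U-\lambda)^{-1}$ refer to $TN$. If $TN$ is semi-simple, the diagonal entries of \eqref{dU} show that the eigenvalues of $\U|_{TN}$ are local coordinates, so they are generically distinct.

An endomorphism $W$ of $TN$ is a \emph{multiplication} if $W=C_b$ for some $b\in TN$. This holds if and only if $W$ commutes with all $C_X$, and if and only if
\[
\delta W(X,Y):=X\circ WY-Y\circ WX
\]
vanishes; in both cases $b=W\varepsilon$. Define
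\[
B_\xi=\U A_\xi-C_{A_\xi E},\qquad\text{so that}\qquad\la B_\xi X,Y\ra=\la\beta(X,Y),\xi\ra .
\]
The operators $\U^{-1}B_\xi$ and $B_\xi\U$ are symmetric, and
\begin{equation}\label{BA}
B_\xi=0\iff A_\xi\text{ is a multiplication}.
\end{equation}
In particular \eqref{mult} is equivalent to $\beta=0$.

\subsection{The induced pencil of metrics}
Covectors are identified with vectors by means of $\la\,,\ra$. For $\lambda$ outside the spectrum of $\U|_{TN}$ let $g_\lambda(X,Y)=\la(\U-\lambda)^{-1}X,Y\ra$, so that $g_0$ is the induced intersection form.

\begin{lemma}[cf.\ \cite{DS}]\label{pencil}
The Levi-Civita connection of $g_\lambda$ acts on covectors and on vectors by
\[
\nabla^\lambda_X=\nabla_X+(\U-\lambda)^{-1}C_XQ_N,\qquad
\widetilde\nabla^\lambda_X=\nabla_X-Q_N^*(\U-\lambda)^{-1}C_X
\]
respectively. The curvatures $R$ of $\nabla$ and $R^\lambda$ of $\nabla^\lambda$ satisfy $(\U-\lambda)R^\lambda=\U R^0-\lambda R$.
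\end{lemma}

\begin{proof}
By \eqref{dU}, $\nabla^\lambda$ preserves the cometric $\la(\U-\lambda)\,\cdot,\cdot\ra$, and $\widetilde\nabla^\lambda=(\U-\lambda)\nabla^\lambda(\U-\lambda)^{-1}$. The latter is visibly torsion free. With $G=(\U-\lambda)^{-1}$ one has $\nabla_XG=-G(C_XQ_N+Q_N^*C_X)G$. In the curvature, the first of these two terms cancels the quadratic term. The second contributes an expression symmetric in $X,Y$, and drops out. Hence
\begin{equation}\label{curv}
(\U-\lambda)R^\lambda(X,Y)=(\U-\lambda)R(X,Y)+C_Y\nabla_XQ_N-C_X\nabla_YQ_N ,
\end{equation}
which gives the last claim.
\end{proof}

Regard an endomorphism $W$ as a $TN$-valued 1-form. Its exterior derivatives with respect to $\widetilde\nabla^\lambda$ and $\nabla$ are then related by
\begin{equation}\label{dW}
d^\lambda W=d^\nabla W-Q_N^*(\U-\lambda)^{-1}\delta W .
\end{equation}

The intersection form of $M$ may be degenerate along $N$, but its connection always makes sense there. On $TM|_N$ put
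\[
G_1=1,\quad D^1_X=\nb_X;\qquad G_2=\U,\quad D^2_X=\nb_X+C_{E^{-1}\circ X}\,Q .
\]

\begin{lemma}\label{flat}
The connection $D^i$ is flat and preserves the form $(v,w)_i=\la G_iv,w\ra$. For tangent $Y$ and normal $\xi$,
\[
D^2_XY=\nabla^0_XY+\alpha_2(X,Y),\qquad D^2_X\xi=-\U^{-1}B_\xi X+D^{2\perp}_X\xi,
\]
where $\alpha_2(X,Y)=\alpha(X,Y)-E^{-1}\circ X\circ\alpha(E,Y)$ and $D^{2\perp}$ is a connection on $\nu$. Moreover $E\circ\alpha_2=\beta$.
\end{lemma}

\begin{proof}
Formula \eqref{curv}, applied to $M$ itself, shows that $\nb_X+C_{(E-\lambda e)^{-1}\circ X}Q$ is flat wherever it is defined. For $X\in TN$ the vector $(E-\lambda e)^{-1}\circ X$ may be computed in $TN$, where it is regular at $\lambda=0$. So $D^2$ is flat. It preserves $(\,,)_2$ by \eqref{dUM}. The rest follows on taking components.
\end{proof}

Write also $\alpha_1=\alpha$ and $D^{1\perp}=\nabla^\perp$. Suppose that $N$ lies in a discriminant stratum $\Sigma$; this includes the case where $\Sigma$ is the open set $\det\U\neq0$. The Levi-Civita connection of the intersection form of $\Sigma$ is $\U D^2\U^{-1}$, so the corresponding second fundamental form of $N$ is $\beta(X,E^{-1}\circ Y)$. Thus \emph{$\beta=0$ means that $N$ is totally geodesic for the intersection form}.

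\section{Compatibility of the induced Hamiltonian structures}

\subsection{Dirac reduction}
The two Hamiltonian operators of $M$ are \cite{D1}
\[
P_1v=\nb_xv,\qquad P_2v=E\circ\nb_xv+t_x\circ Qv .
\]
Along a curve $\tau(x)$ in $N$ they are $P_i=G_iD^i_x$. The Dirac procedure adds to a tangent field $f$ a normal field, chosen so that the image under $P_i$ is tangent to $N$. This gives
\begin{equation}\label{dirac}
\begin{aligned}
P^N_1f&=\nabla_xf-A_\xi\tau_x, & D^{1\perp}_x\xi&=-\alpha_1(\tau_x,f),\\
P^N_2f&=\U\nabla^0_xf-B_\zeta\tau_x,\qquad & D^{2\perp}_x\zeta&=-\alpha_2(\tau_x,f).
\end{aligned}
\end{equation}
(The constraint leaves one free to add to $\zeta$ a section of $\ker\U$. Such sections are annihilated by $P_2$, because $\ker\U$ is the radical of the parallel form $(\,,)_2$.) These are Ferapontov's operators \cite{F1,F2}, as used in \cite{S}.

A \emph{loop} is a smooth map $\tau:\mathbb R\to N$ equal to a base point for large $|x|$. Functionals are local, with compactly supported variational derivatives. The constants of integration in \eqref{dirac} are fixed by requiring each normal field to take opposite values at $\pm\infty$. This is possible, and uniquely so, on the open set of loops whose normal holonomies do not have the eigenvalue $-1$. For a flat normal bundle it is the usual convention $\partial_x^{-1}=\frac12(\int_{-\infty}^x-\int_x^{\infty})$.

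\subsection{The Jacobi identity}
A form of Ferapontov's theorem is needed in which the normal connection may be curved and the non-local tail may be redundant.

Let $g$ be a metric on $N$ with Levi-Civita connection $\nabla^g$. Let $\V$ be a vector bundle with a connection $D$ and a parallel symmetric form $(\,,)$, possibly degenerate. Let $a$ be a $\V$-valued bilinear form on $TN$, and define $W_\chi$ by $g(W_\chi X,Y)=(a(X,Y),\chi)$. The connection
\[
\widehat D_X(Y+\chi)=\nabla^g_XY-W_\chi X+a(X,Y)+D_X\chi
\]
on $TN\oplus\V$ preserves the orthogonal sum of the two forms, also written $(\,,)$. Let $\widehat R$ be its curvature.

For a functional $\Phi_j$ with $g$-gradient $f_j$, solve $D_x\chi_j=-a(\tau_x,f_j)$ with opposite values at $\pm\infty$. Put $F_j=f_j+\chi_j$, so that $v_j=\widehat D_xF_j=\nabla^g_xf_j-W_{\chi_j}\tau_x$ is tangent. The bracket
\begin{equation}\label{bracket}
\{\Phi_1,\Phi_2\}=\int g(f_1,v_2)\,dx=\int(F_1,\widehat D_xF_2)\,dx
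\end{equation}
is skew. Let $\K\subset\V$ be the smallest parallel subbundle containing the values of $a$. Its fibres are spanned by the parallel transports of these values along paths. Each $\chi_j$ lies in $\K$, since its image in $\V/\K$ is parallel and changes sign around the loop.

\begin{lemma}\label{jacobi}
Suppose that the Gauss equation $(\widehat R(X,Y)Z,Z')=0$ holds for all tangent vectors. Then \eqref{bracket} satisfies the Jacobi identity if and only if, for all $\chi,\chi'\in\K$:
\begin{itemize}
\item[(i)] $W_\chi$ is $g$-symmetric;
\item[(ii)] $(\nabla^g_XW)_\chi Y=(\nabla^g_YW)_\chi X$;
\item[(iii)] $(R^D(X,Y)\chi,\chi')=g(W_{\chi'}X,W_\chi Y)-g(W_{\chi'}Y,W_\chi X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiate \eqref{bracket} along $v_3$ and integrate by parts. The boundary terms cancel, leaving
\[
\int\Big[(\widehat D_{v_3}F_1,v_2)-(v_1,\widehat D_{v_3}F_2)+(F_1,\widehat R(v_3,\tau_x)F_2)\Big]dx .
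\]
The tangential part of $\widehat D_vF_j$ is $\nabla^g_vf_j-W_{\chi_j}v$. The Hessians of the $\Phi_j$ are symmetric and cancel in the cyclic sum. So the Jacobiator is
\begin{equation}\label{J}
J=\sum_{\rm cyclic}\int\Big[g(W_{\chi_1}v_2,v_3)-g(W_{\chi_1}v_3,v_2)+(F_1,\widehat R(v_3,\tau_x)F_2)\Big]dx .
\end{equation}
The Gauss equation, (ii) and (iii) together say that $(\widehat R\,\cdot,\cdot)$ vanishes on $TN\oplus\K$. This proves sufficiency.

For necessity, use loops made of paths traversed there and back, which have trivial holonomy. On such a loop, if $f$ tends to $Z\delta(x-y)$, then away from $y$ the field $\chi$ tends to $\pm\frac12$ times the parallel transport of $a(\tau_x(y),Z)$. The loop can be made to pass through a given point $\tau(x_0)$ and to make excursions from it along any two given paths. Short extra excursions make the velocities at $x_0$ and at the far ends of the paths arbitrary. It therefore suffices to prove (i)--(iii) at $x_0$ for the $\chi$ produced by fields vanishing on an interval $I$ about $x_0$.

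Let $f_3$ vanish on $I$. Take $f_1=e^{ikx}\phi_1$ and $f_2=e^{-ikx}\phi_2$, with $\phi_1,\phi_2$ supported in $I$. As $k\to\infty$ one has $\chi_1,\chi_2=O(k^{-1})$, $v_1=ikf_1+O(1)$ and $v_2=-ikf_2+O(1)$. Hence
\[
J=k^2\int\big[g(W_{\chi_3}\phi_1,\phi_2)-g(W_{\chi_3}\phi_2,\phi_1)\big]dx+O(k),
\]
which gives (i). Only the curvature term now remains in \eqref{J}, and the same fields give
\[
J=ik\int\big[(\phi_2,\widehat R(\phi_1,\tau_x)\chi_3)+(\phi_1,\widehat R(\phi_2,\tau_x)\chi_3)\big]dx+O(1).
\]
Thus $(Z,\widehat R(X,Y)\chi)=g\big((\nabla^g_YW)_\chi X-(\nabla^g_XW)_\chi Y,Z\big)$ is totally skew in $X,Y,Z$. Its cyclic sum vanishes, because $(\nabla^g_XW)_\chi$ is symmetric by (i). This gives (ii).

Now $J=\sum_{\rm cyclic}\int(\chi_1,\widehat R(v_3,\tau_x)\chi_2)\,dx$. Take $f_1,f_2$ vanishing on $I$ and $f_3$ supported in $I$. Integration by parts gives
\[
J=-\int_I(\chi_1,\widehat R(f_3,\nabla^g_x\tau_x)\chi_2)\,dx+O(\|f_3\|_{L^1}),
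\]
uniformly over loops which are $C^1$-close to the given one. Concentrating $f_3$ at $x_0$ shows that $(\chi_1,\widehat R(Z,\nabla^g_x\tau_x)\chi_2)$ is uniformly bounded there, for each $Z$. But an arbitrarily $C^1$-small change of the loop gives $\nabla^g_x\tau_x(x_0)$ any prescribed value. This gives (iii).
\end{proof}

\subsection{The criterion}
From now on $\V=\nu\oplus\nu$ and $D=D^{1\perp}\oplus D^{2\perp}$, and $\K$ is the smallest parallel subbundle containing all pairs $(\alpha_1(X,Y),\alpha_2(X,Y))$. For $\chi=(\xi,\zeta)\in\K$ define the symmetric operator
\[
S_\chi=\U^{-1}B_\zeta-A_\xi .
\]

\begin{theorem}\label{criterion}
Let $N$ be a natural submanifold of an arbitrary Frobenius manifold. The Poisson operators $P_1^N$ and $P_2^N$ are compatible if and only if, for all $\chi,\chi'\in\K$,
\[
[S_\chi,\U]=0,\qquad Q_N^*\,\delta S_\chi=0,\qquad [S_\chi,S_{\chi'}]=0 .
\]
\end{theorem}

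\begin{proof}
Each $P_i^N$ is Poisson by Lemmas \ref{flat} and \ref{jacobi}. So it suffices to examine $P_2^N-\lambda P_1^N$ for one $\lambda\neq0$ outside the spectrum of $\U|_{TN}$. Its bracket is \eqref{bracket} with
\begin{gather*}
g=g_\lambda,\qquad(\chi,\chi')=(\zeta,\zeta')_2-\lambda(\xi,\xi')_1,\qquad W_\chi=B_\zeta-\lambda A_\xi,\\
a\big(X,(\U-\lambda)Y\big)=\big(\alpha_1(X,Y),\alpha_2(X,Y)\big).
\end{gather*}
The Gauss equation follows from those of the flat connections $D^1,D^2$ and from Lemma \ref{pencil}. It remains to rewrite (i)--(iii). Subscripts are dropped, and primes refer to $\chi'$.

Condition (i) says that
\[
W(\U-\lambda)=B\U-\lambda(\U A+A\U)+\lambda^2A-\lambda\,\U S
\]
is symmetric. All terms but the last are symmetric, so (i) is $[S,\U]=0$.

For (ii), extend $\chi$ so that $D\chi=0$ at the point considered. Flatness of $D^1$ and $D^2$ gives $d^\nabla A=0$ and $d^0B=0$ there. By \eqref{dW},
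\[
d^\lambda W=Q_N^*\big[\U^{-1}\delta B-(\U-\lambda)^{-1}(\delta B-\lambda\,\delta A)\big]
=-\lambda\,Q_N^*(\U-\lambda)^{-1}\delta S .
\]
Given (i), $(\U-\lambda)^{-1}\delta S(X,Y)=\delta S((\U-\lambda)^{-1}X,Y)$. So (ii) is $Q_N^*\delta S=0$.

Finally, flatness of $D^1$ and $D^2$ shows that the left side of (iii) is the antisymmetrisation in $X,Y$ of $\la\U^{-1}B'X,BY\ra-\lambda\la A'X,AY\ra$. Expanding gives
\[
g_\lambda(W'X,WY)-\la\U^{-1}B'X,BY\ra+\lambda\la A'X,AY\ra=\lambda\la\U(\U-\lambda)^{-1}S'X,SY\ra .
\]
Condition (iii) says that this is symmetric in $X,Y$. Given (i), that is $[S,S']=0$.
\end{proof}

The criterion usually simplifies. Let $\K_1,\K_2\subset\nu$ be the two projections of $\K$, so that $\K_i$ is the smallest $D^{i\perp}$-parallel subbundle containing the values of $\alpha_i$.

\begin{theorem}\label{generic}
Suppose that, at some point of $N$, either $\U|_{TN}$ has a cyclic vector or $Q_N$ is invertible. (The first holds whenever $TN$ is semi-simple.) Then $P_1^N$ and $P_2^N$ are compatible if and only if the values of $\beta$ are orthogonal to $\K_1+\K_2$, and in that case $P_2^N$ is local.

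If moreover the metric is nondegenerate on $\K_1$, for instance if $N$ is a hypersurface, then they are compatible if and only if $\beta=0$.
\end{theorem}

\begin{proof}
If $B$ vanishes on $\K_1+\K_2$, then $P_2^N$ has no tail, and $S_\chi=-A_\xi$ is a multiplication by \eqref{BA}. So Theorem \ref{criterion} gives compatibility.

Conversely, assume compatibility. The hypothesis holds on a dense open set. An operator commuting with a cyclic $\U$ is a polynomial in $\U$, and if $Q_N$ is invertible then $\delta S_\chi=0$. In both cases every $S_\chi$ is a multiplication. Then so is $A_{\zeta-\xi}$, and $B_\zeta=B_\xi$ for all $(\xi,\zeta)\in\K$.

Let $\Pi_i$ be $D^{i\perp}$-parallel transport along a path from $t$ to $s$. For $X,X'\in T_sN$ and $Y,Z\in T_tN$ one therefore has
\[
K(X,X';Y,Z):=\la\beta(X,X'),\Pi_2\alpha_2(Y,Z)\ra=\la\beta(X,X'),\Pi_1\alpha(Y,Z)\ra .
\]
The first expression equals $(\alpha_2(X,X'),\Pi_2\alpha_2(Y,Z))_2$. So $K$ is unchanged when the path is reversed and the two pairs of arguments are exchanged. Since $\beta(E,\cdot)=0$, it follows that $K$ vanishes for $Y=E$. The second expression and \eqref{beta} now give
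\[
K(X,X';Y,\U Z)=\la\beta(X,X'),\Pi_1\beta(Y,Z)\ra .
\]
The right side has the same symmetry under reversal, so
\[
K(X,X';Y,\U Z)=K(X,\U X';Y,Z).
\]
Hence $K=0$ whenever the spectra of $\U|_{TN}$ at $s$ and $t$ are disjoint. This can be arranged by moving $s$ slightly along $\varepsilon$, so $K=0$ always. Thus $\beta$ is orthogonal to both $\K_1$ and $\K_2$.

The last assertion follows because $\beta$ takes values in $\K_1$, by \eqref{beta}.
\end{proof}

\section{Induced bi-Hamiltonian hierarchies}

The hierarchy of $M$ is built from densities $h_{\sigma,q}$, $q\geq0$, whose gradients satisfy $v_{\sigma,0}=\partial/\partial t^\sigma$ and $\nb_Xv_{\sigma,q}=X\circ v_{\sigma,q-1}$, with $v_{\sigma,-1}=0$. Its flows are $t_T=v_{\sigma,q}\circ t_x$, and those with $q=0$ are called primary. There are two ways to pass to $N$.

First, one may take tangential parts. This gives the \emph{induced flows}
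\[
\tau_T=v_{\sigma,q}^\top\circ\tau_x ,
\]
which are the restrictions of the original flows whenever those are tangent to $N$. A flow is \emph{Hamiltonian for $P_i^N$} if there is a function $h$ on $N$ such that, along every curve, the flow equals $P_i^N\grad h$ for some choice of the constant of integration.

Second, one may restrict the Hamiltonians. The \emph{restricted Hamiltonians} on loops based at $p$ are the functionals $\int h(\tau)\,dx$, where $h$ is a linear combination of the $h_{\sigma,q}$ and a constant such that $h|_N$ and its differential vanish at $p$. This normalisation only amounts to subtracting an affine function of the $t^\sigma$.

Call a vector field $b$ on $N$ \emph{admissible} if $\nabla b$ is a multiplication. This condition, and the fact that admissible fields define commuting flows, are due to Lorenzoni, Pedroni and Raimondo \cite{LPR}. Let $\theta_b^i$ be the $TN$-valued 1-form $G_i^{-1}C_b$.

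\begin{lemma}\label{flows}
Let $b,c$ be vector fields on $N$.
\begin{itemize}
\item[(i)] The commutator of the flows $b\circ\tau_x$ and $c\circ\tau_x$ is $\tau_x\circ\big([\nabla b,C_c]-[\nabla c,C_b]\big)\tau_x$.
\item[(ii)] The tangential part of $d^{D^i}\theta^i_b$ is $-G_i^{-1}\delta(\nabla b)$. If $\beta=0$, the normal part vanishes.
\item[(iii)] If $b$ and $c$ are admissible, the 1-form $\la b\circ c,\cdot\ra$ is closed.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $X=\tau_x$. The covariant derivative of $b\circ X$ along the second flow is
\[
\big[(\nabla_X\circ)(b,c\circ X)+b\circ(\nabla_X\circ)(c,X)+b\circ c\circ\nabla_xX\big]+X\circ\big(\nabla_{c\circ X}b+b\circ\nabla_Xc\big).
\]
The square bracket is symmetric in $b,c$, as one sees by differentiating the associativity law. Now antisymmetrise.

(ii) By \eqref{dW} and the symmetry of $\nabla\circ$, one has $d^0C_b=d^\nabla C_b=-\delta(\nabla b)$. This gives the tangential part. The normal part is $\alpha_i(X,b'\circ Y)-\alpha_i(Y,b'\circ X)$, with $b'=G_i^{-1}b$. If $\beta=0$, then $\alpha$ and $\alpha_2=\alpha-\varepsilon\circ\alpha$ are symmetric and satisfy \eqref{mult}, so this vanishes.

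(iii) The operator $\nabla(b\circ c)$ is the sum of $X\mapsto(\nabla_X\circ)(b,c)$ and a multiplication. Both are symmetric.
\end{proof}

\begin{theorem}\label{main}
Let $N$ be a natural submanifold of an arbitrary Frobenius manifold, and let $i$ be $1$ or $2$. The following are equivalent:
\begin{itemize}
\item[(a)] $\alpha(X\circ Y,Z)=\alpha(X,Y\circ Z)$ on $TN$, that is, $\beta=0$;
\item[(b)] $P_1^N$ and $P_2^N$ are compatible, and all the induced flows commute and are Hamiltonian for both;
\item[(c)] the induced primary flows commute;
\item[(d)] the induced primary flows are Hamiltonian for $P_i^N$;
\item[(e)] for every base point, the restricted Hamiltonians are in involution for $P_i^N$.
\end{itemize}
When these hold, $g_0$ and the normal bundle are flat, $P_2^N=\U\nabla_x^0$ is local, and
\[
P_1^N=\nabla_x+\sum_j(b_j\circ\tau_x)\,\partial_x^{-1}\la b_j\circ\tau_x,\cdot\,\ra,\qquad b_j=A_{\xi_j}\varepsilon,
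\]
where $\{\xi_j\}$ is a parallel orthonormal frame of $\nu$.
\end{theorem}

\begin{proof}
The Gauss and Weingarten formulae give
\begin{equation}\label{hess}
\nabla v_{\sigma,q}^\top=C_{v_{\sigma,q-1}^\top}+A_{v_{\sigma,q}^\perp}.
\end{equation}
Under (a), $B=0$ and every $A_\xi$ is a multiplication. The Gauss and Ricci equations of the flat connections $D^1,D^2$ then show that $\nabla^0$, $D^{1\perp}$ and $D^{2\perp}$ are flat. The final assertions follow from \eqref{dirac}.

(a)$\Rightarrow$(b). Each $S_\chi$ is a multiplication, so the operators are compatible by Theorem \ref{criterion}. By \eqref{hess} each $b=v_{\sigma,q}^\top$ is admissible, so the flows commute by Lemma \ref{flows}(i). For either value of $i$, Lemma \ref{flows}(ii) and the flatness of $D^i$ give a section $y$ of $TM|_N$ with $D^iy=\theta^i_b$. One may take $y$ to vanish at the base point. Now $\la\nb_Xy,Y\ra$ equals $\la b,X\circ Y\ra$ if $i=1$, and $\la b-Qy,E^{-1}\circ X\circ Y\ra$ if $i=2$. Both are symmetric in $X,Y$, so $y^\top=\grad h$ for some $h$. Taking $y^\perp$ as the normal field in \eqref{dirac} gives $P_i^N\grad h=b\circ\tau_x$.

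Clearly (b) implies (c) and (d).

(c)$\Rightarrow$(a). At a given point choose flat fields whose values are a normal vector $\xi$ and a tangent vector $c$. By \eqref{hess} and Lemma \ref{flows}(i), $T=[A_\xi,C_c]$ satisfies $X\circ TX=0$ for all $X$. Taking $X=\varepsilon$ gives $T\varepsilon=0$. Polarising gives $TX=-X\circ T\varepsilon=0$. So $A_\xi$ is a multiplication.

(d)$\Rightarrow$(a). Let $b=v^\top$ with $v$ flat. Along any loop based at $p$, $\theta_b^i(\tau_x)$ is the $D^i$-derivative of $\grad h$ plus a normal field. So $\oint\theta^i_b\in\nu_p$ in a $D^i$-flat trivialisation. By Stokes' theorem on small loops, $d^{D^i}\theta_b^i$ is normal at $p$. Lemma \ref{flows}(ii) and \eqref{hess} give $\delta A_{v^\perp}=0$, and the vectors $v^\perp$ span $\nu_p$.

(a)$\Rightarrow$(e). Let $c,c'$ be the gradients on $N$ of two normalised densities; both are admissible. The tangential part of $D^ic'$ is a multiplication, and its normal part is $\alpha_i(\cdot,c')$. By Lemma \ref{flows}(ii), the normal part of $d^{D^i}D^ic'=0$ says that $\alpha_i(\cdot,c')$ is $D^{i\perp}$-closed. So there is a normal field $\xi$ on $N$, vanishing at the base point, for which $D^i(c'+\xi)$ is tangent. This form is again a multiplication, say $\theta^i_b$. It is exact, so $b$ is admissible by Lemma \ref{flows}(ii). The bracket of the two Hamiltonians is $\oint\la b\circ c,d\tau\ra$, which vanishes by Lemma \ref{flows}(iii).

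(e)$\Rightarrow$(a). Let $\xi\in\nu_p$ and $c\in T_pN$. By \eqref{hess}, among the normalised densities with $q\leq1$ there are two whose Hessians on $N$ at $p$ are $A_\xi$ and $C_c$. On the loop $\exp_p(s\gamma(x))$ their bracket is
\[
s^2\int\la A_\xi\gamma,G_iC_c\gamma_x\ra\,dx+O(s^3).
\]
If this vanishes for all $\gamma$, then $A_\xi G_iC_c$ is symmetric. So $A_\xi$ commutes with $C_{G_ic}$ for every $c$, and is a multiplication.
\end{proof}

\begin{corollary}\label{cor}
Let $M$ be an arbitrary Frobenius manifold and $N$ a natural submanifold.
\begin{itemize}
\item[(1)] All flows of the hierarchy are tangent to $N$ if and only if $N$ is a discriminant stratum. Every discriminant stratum satisfies {\rm(a)--(e)}, and on it $P_i^Nv_{\sigma,q}^\top=P_iv_{\sigma,q}$ for suitable constants of integration. Thus the flows, their Hamiltonians and the recursion relations all restrict.
\item[(2)] A pure caustic satisfies {\rm(a)--(e)} if and only if it is an open subset of an affine subspace in the flat coordinates.
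\item[(3)] On a pure caustic satisfying the hypothesis of Theorem \ref{generic}, the two Dirac brackets are compatible if and only if both non-local tails vanish.
\end{itemize}
\end{corollary}

\begin{proof}
(1) The flows are tangent if and only if $TN$ is an ideal. This is equivalent to $TN\circ\nu=0$, and to $TN=E\circ TM$. In that case $\beta=0$ by its definition. Moreover $D^i_xv_{\sigma,q}$ lies in $\tau_x\circ TM\subset TN$, so $v_{\sigma,q}^\perp$ solves the normal equation in \eqref{dirac}.

(2), (3) Since $e$ is tangent and parallel, $A_\xi e=0$. So $A_\xi$ is a multiplication only if it vanishes, and \eqref{BA} becomes $B_\xi=0\iff A_\xi=0$. Now apply Theorems \ref{main} and \ref{generic}.
\end{proof}

\section{Coxeter orbit spaces and foldings}\label{cox}

Let $W$ be an irreducible finite Coxeter group of rank $m\geq2$ and Coxeter number $h$, acting on its complexified reflection representation $V$, with roots normalised by $(\gamma,\gamma)=2$. Let $\pi:V\to M=V/W$. The following standard facts about this Frobenius manifold will be used.
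\begin{itemize}
\item The flat coordinates are homogeneous basic invariants $t^1,\dots,t^m$. Only $t^1$ has the top degree $h$, and $e=\partial/\partial t^1$. The field $E$ is radial, the intersection form is induced by $(\,,)$, and generic points are semi-simple \cite{D1}.
\item The gradients of the $t^\sigma$ at $x$ span the fixed space of the stabiliser $W_x$. Hence $\dim\ker\U=\operatorname{rank}W_x$ at $\pi(x)$. Also $\det\U$ is a constant multiple of $\prod_{\gamma>0}(\gamma,x)^2$.
\item The Lyashko--Looijenga map, which sends a point to the characteristic polynomial of $\U$, has finite fibres \cite{B}.
\item Off the mirrors, the dual product $X*Y=E^{-1}\circ X\circ Y$ is a constant multiple of $\sum_{\gamma>0}(\gamma,X)(\gamma,Y)(\gamma,x)^{-1}\gamma$ \cite{D2}.
\end{itemize}

\begin{prop}\label{linear}
A natural submanifold of $V/W$ satisfies the conditions of Theorem \ref{main} if and only if, near a generic point, it is the image of an open subset of a linear subspace of $V$.
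\end{prop}

\begin{proof}
Near a generic point $\pi(x)$, $N$ lies in the image $\Sigma$ of the fixed space of $W_x$. The second fact gives $T\Sigma=E\circ TM$. Along $N$ this equals $\varepsilon\circ TM$, which is nondegenerate. So $\Sigma$ is a discriminant stratum near $N$, and by the same fact its intersection form is the Euclidean metric. Thus $\beta=0$ if and only if $N$ is the image of an open subset of an affine subspace. That subspace is linear because $E$ is tangent to it.
\end{proof}

\begin{Def}
A \emph{folding} of $W$ consists of a chamber $C$, a partition $I_1,\dots,I_n$ of its simple roots into sets of mutually orthogonal roots, and an $n$-dimensional subspace $U\subset V$ defined over $\mathbb R$, with the following property. The products $s_j$ of the reflections in the roots of $I_j$ preserve $U$, and act on it as the simple reflections of a Coxeter group $W'$ with chamber $U\cap C$.
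\end{Def}

Familiar examples are $B_n\subset A_{2n-1}$, $H_4\subset E_8$ and the Coxeter plane; see \cite{Sh,Mu}. That these give Frobenius submanifolds was observed in \cite{Z}; see also \cite{S}. The point of the next theorem is that nothing else occurs.

\begin{theorem}\label{fold}
A pure caustic of $V/W$ inherits the bi-Hamiltonian hierarchy, in the sense of Theorem \ref{main}, if and only if it is an open subset of $\pi(U)$ for a folding $U$. In that case $M$ is semi-simple at its generic points. So no pure caustic contained in the non-semi-simple locus inherits the hierarchy.
\end{theorem}

\begin{proof}
Suppose that $N$, of dimension $n$, satisfies (a). By Corollary \ref{cor} it is open in an affine subspace $L\subset M$, which is linear and graded because $E$ is tangent. By Proposition \ref{linear}, $L=\pi(U)$ for a linear subspace $U$, on which $(\,,)$ is nondegenerate. Since $e,E\in TL$, the operators $\U$ and $\U|_{TL}$ have the same minimal polynomial. In particular $U$ lies in no mirror. Finiteness of the Lyashko--Looijenga map shows that $\U|_{TL}$ generically has $n$ distinct eigenvalues, and that $0$ is a multiple eigenvalue only in codimension at least two.

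\emph{Stabilisers.} Let $q=\pi(x)\in L$ be a point where $0$ is a simple eigenvalue of $\U|_{TL}$, and let $r=\operatorname{rank}W_x$. Then $0$ is a semi-simple eigenvalue of $\U(q)$. So $\det\U(q+se)=\det(\U(q)+s)$ vanishes to order exactly $r$ at $s=0$.

Lift $q+se$, for small $s\geq0$, to a path $x(s)$ starting at $x$. Along it, the gradient $f$ of a linear coordinate on $V$ satisfies $(\U(q)+s)\dot f+Qf=0$. So does $f^\top$, since $\U$ and $Q$ preserve $TL$ and $\nu$. The equation for $f^\top$ has a simple pole at $s=0$ with residue $-\Pi Q_N$, where $\Pi$ is an orthogonal projector of rank one. This residue has rank one and trace $-\frac12$, so $f^\top=O(s^{-1/2})$. The derivative of the coordinate along the path is $\la f^\top,e\ra$, and hence $x(s)-x=O(s^{1/2})$.

The product formula for $\det\U$ now shows that $W_x$ has at most $r$ positive roots. So $W_x$ is of type $A_1^r$.

\emph{Semi-simplicity.} Near such a point $q$ the discriminant therefore consists of $r$ smooth branches with normal crossings. Each is transversal to $e$, because the total order of vanishing along $e$ is $r$. So the $r$ small eigenvalues of $\U$ are holomorphic near $q$, with independent differentials. Translating along $e$, this applies to each eigenvalue at a generic point of $L$. The differential of an eigenvalue is a character of the tangent algebra on the semi-simple locus, and hence everywhere by continuity. Its value on $E$ is that eigenvalue. This gives $m$ distinct characters, so the algebra is semi-simple.

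\emph{The group.} Let $W'$ be the subgroup of $W$ preserving $U$; it acts faithfully on $U$. The map $U/W'\to L$ is finite and birational, and so is an isomorphism. By the Chevalley--Shephard--Todd theorem $W'$ is a reflection group on $U$, and it is a Coxeter group because it preserves a nondegenerate symmetric form. Its degrees are among those of $W$ and include $h$. The degree $1$ does not occur and the degree $2$ occurs at most once. So $W'$ is irreducible of rank $n$, with Coxeter number $h$.

A Coxeter element of $W'$ has the eigenvalue $e^{2\pi i/h}$ on $U$. The corresponding eigenspace in $V$ is a line, since $t^2,\dots,t^m$ vanish on it. The complex conjugate of $U$ is an isomorphic $W'$-module, so it contains the same line and equals $U$. Thus $U$ is real.

\emph{The partition.} The function $\det\U|_{TL}$ is a constant multiple of the squared Jacobian of $\pi|_U$, and it has the same zeros on $L$ as $\det\U$. So the mirrors of $W'$ are exactly the traces on $U$ of the mirrors of $W$, and a chamber of $W'$ has the form $U\cap C$. Let $I_j$ be the set of simple roots vanishing on its $j$th wall. By the first step, applied at a generic point of the wall, these roots are mutually orthogonal. The reflection of $W'$ in the wall lies in the stabiliser of that point, and changes the sign on $U$ of every root of $I_j$. So it equals $s_j$.

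The $I_j$ are disjoint, since $U$ lies in no mirror. The $(-1)$-eigenvectors of the $s_j$ in $U$ span $U$, so $U$ lies in the span of $\bigcup I_j$. A vector of $C$ involves every simple root, so the $I_j$ form a partition. Hence $U$ is a folding.

\emph{The converse.} Let $U$ be a folding. The roots vanishing on the $j$th wall are $\pm I_j$. No mirror of $W$ meets a chamber of $W'$, so each cuts $U$ in a mirror $H$ of $W'$. For $x,X,Y\in U$, the roots vanishing on $H$ contribute to $X*Y$ a multiple of $\sum(\gamma,Y)\gamma=Y-s_HY$, where $s_H\in W'$ is the reflection in $H$. So $U$ is closed under $*$.

The normal in $U$ to the $j$th wall is a positive combination of $I_j$, and the graph of $W$ is connected, so $W'$ is irreducible. Its Coxeter number is $h$, because $s_1\cdots s_n$ is a Coxeter element of both groups. The restrictions of $t^2,\dots,t^m$ therefore do not involve the top basic invariant of $W'$, so $e$ is tangent to $\pi(U)$. Then so is its $*$-inverse $E\circ E$, and so is $X\circ Y=X*Y*(E\circ E)$. The induced metric $(E\circ X,Y)$ is nondegenerate. Thus $\pi(U)$ is a pure caustic, and Proposition \ref{linear} applies.
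\end{proof}

\section{Examples}

\begin{example}[The $A_m$ caustics]
Consider the strata $p'=(m+1)\prod(z-a_j)^{k_j}$ with some $k_j>1$, treated in \cite[Main Example A and Example 5.1]{S}. They are tangent to $e$ and lie in the non-semi-simple locus. By Theorem \ref{fold}, all of (a)--(e) fail on each of them whose induced metric is nondegenerate.
\end{example}

\begin{example}[The $A_4$ Maxwell stratum]
The failure is not caused by the breakdown of canonical coordinates. Let $N$ be the hypersurface
\[
p=(z-a)^2(z-b)^2(z+2a+2b)+c .
\]
Its generic points are semi-simple points of $A_4$, near which it is given by $u^1=u^2$. The induced metric is nondegenerate there, because $p''(a)+p''(b)=10(a-b)^2(a+b)\neq0$. If $N$ were a hyperplane, the skew operator $\mu$ would preserve its normal line and so vanish on it. But $\mu$ has eigenvalues $\pm\frac1{10},\pm\frac3{10}$. By Corollary \ref{cor} and Theorem \ref{generic}, the induced flows do not commute and the Dirac brackets are incompatible, although the induced metrics are compatible.
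\end{example}

\begin{example}[Nowhere semi-simple strata]
Evaluate the prepotential of $M$ at $t+\epsilon t'$, where $\epsilon^2=0$, and take the coefficient of $\epsilon$. This well-known construction makes the tangent bundle of $M$ a Frobenius manifold with tangent algebras $T_tM\otimes\mathbb C[\epsilon]$, deformed by $t'$. None of them is semi-simple. The tangent bundle of a discriminant stratum of $M$ is a discriminant stratum in it, and so carries the restricted bi-Hamiltonian hierarchy.
\end{example}

\begin{example}[The hypothesis of Theorem \ref{generic} is needed]\label{exotic}
Take coordinates $t,s\in\mathbb C$ and $y,w\in\mathbb C^3$, and let
\[
F=\tfrac12t^2s+t\,y\cdot w,\qquad E=t\partial_t+y\cdot\partial_y,\qquad N=\{y\cdot y=w\cdot w=0\},
\]
near a point where $t\neq0$ and $y\cdot w\neq0$. The product of two vectors annihilated by $dt$ is a multiple of $\partial_s$, so $N$ is natural. Its normal bundle is the sum of the parallel lines spanned by $\xi_+=y\cdot\partial_w$ and $\xi_-=w\cdot\partial_y$. The operator $Q$ is $0$ on $\partial_t,\partial_y$ and $1$ on $\partial_w,\partial_s$. It preserves $TN$, so $\alpha(E,\cdot)=0$. Hence $\alpha_2=\alpha$, $\beta=t\alpha$ and $D^{2\perp}=\nabla^\perp+t^{-1}dt\,Q$.

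It follows that $\zeta-\xi\in\mathbb C\xi_+$ for $(\xi,\zeta)\in\K$. So the $S_\chi$ are multiples of $A_{\xi_+}$, and they commute. The operator $A_{\xi_+}$ kills $e$, $E$ and $\partial_s$, so $A_{\xi_+}\U=tA_{\xi_+}=\U A_{\xi_+}$. Its image lies in the ideal spanned by $\partial_w,\partial_s$, on which $Q^*=0$. By Theorem \ref{criterion} the two brackets are compatible. Yet $\beta\neq0$ and $\K_1=\nu$. Both brackets are non-local, and the induced flows do not commute.
\end{example}

\section{Comments}

Three properties of a natural submanifold have been separated. Compatibility of the induced metrics always holds. Compatibility of the Dirac brackets is governed by Theorem \ref{criterion}. Inheritance of the hierarchy is governed by \eqref{mult}. Each is strictly stronger than the one before, by Main Example A and Example \ref{exotic}.

Two questions are not treated here. Nondegeneracy of the induced metric has been assumed throughout, since the operators \eqref{dirac} are not defined without it; a theory for degenerate strata would need a different reduction. Also, Proposition \ref{linear} characterises the submanifolds inside a Coxeter discriminant which inherit the hierarchy, but does not list them. Main Example B shows that such a list would contain more than the discriminant strata themselves.

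\end{document}
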